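\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}

\title{Flows and generators of conformal blocks}
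\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the algebra of $SL_r$ conformal blocks, $r\geq 3$, on a stable curve of genus $g$ may need generators in every level up to an exponential function of $g$. The first Veronese subalgebra which is the section ring of an ample line bundle may have index doubly exponential in $g$. For maximally degenerate curves both orders of growth are sharp.
\end{abstract}

\tableofcontents

\section*{Foreword}

On a smooth projective curve the conformal blocks of $SL_r$ of level $k$ are the sections of the $k$--th power of an ample line bundle, the theta bundle on the moduli space of semistable vector bundles with trivial determinant \cite{BL}.

Conformal blocks are defined on every stable curve $C$, and they form a graded algebra $A(C)=\bigoplus_k A_k(C)$. Belkale, Gibney and Kazanova \cite{BGK} discovered that for singular $C$ this algebra need not be the section ring of an ample line bundle. Belkale and Gibney \cite{BG} then proved that it is always finitely generated, and deduced that a suitable Veronese subalgebra is such a section ring. Finite generation was extended to pointed curves by Moon and Yoo \cite{MY1}, \cite{MY2}, and to the classical groups by Zhang and Zhou \cite{ZZ}.

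These theorems attach two numbers to the curve.

\begin{definition}\label{geom}
We denote by $\beta(C)$ the least $m$ such that $A(C)$ is generated in levels $\leq m$.

A level $\ell\geq1$ is \emph{geometric} for $C$ if there are a projective scheme $X$ and an ample line bundle $L$ on $X$ such that, as graded algebras,
\[
\bigoplus_{m\geq0}A_{m\ell}(C)\simeq\bigoplus_{m\geq0}H^0(X,L^m).
\]
We denote by $\ell(C)$ the least geometric level.
\end{definition}

For $r=2$ every even level is geometric, whatever the genus. For general $r$ and general stable curves, \cite[Theorem 1.4]{BG} gives the existence of a geometric level and leaves its value open. The explicit results on generators known to us concern ranks $2$ and $3$. For $r=2$ a generic curve has $\beta(C)=1$, by Abe \cite{Abe}, and a maximally degenerate one has $\beta(C)\leq g+1$, by \cite{BBKM} and \cite{M1}. For $r=3$ Manon \cite{M2} showed that levels $\leq3$ suffice on generic pointed curves of genus $0$ and $1$.

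The problem is thus whether $\beta(C)$ and $\ell(C)$ can be bounded in terms of $r$ alone and, if not, how fast they grow with the genus. We show that for $r\geq3$ neither can be so bounded. Our main result, Theorem \ref{main}, gives for every $n\geq1$ and $g\geq 24n-11$ a stable curve $C$ of genus $g$ such that
\begin{itemize}
\item $A(C)$ has a minimal generator in \emph{each} of the levels $1,2,\dots,2^n-1$;
\item every geometric level is divisible by \emph{all} of these integers.
\end{itemize}
On maximally degenerate curves we prove upper bounds of the same type. So the largest value of $\beta(C)$ on these curves is $\exp(\Theta(g))$ and that of $\ell(C)$ is $\exp\exp(\Theta(g))$, Corollary \ref{growth}. The exponential lower bound for generators extends to all simple, simply connected groups which are not symplectic, Theorem \ref{other}. The lower bounds are a phenomenon of the boundary of $\overline{\mathcal M}_g$, and we do not decide whether $\beta(C)$ is bounded on smooth curves.

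The method is to restrict conformal blocks to direct sums of line bundles. They become Laurent polynomials whose exponents are flows on the dual graph, and each extreme point of a certain polytope of flows gives a quotient of $A(C)$. Several ingredients have precedents. The determinantal sections of \S\ref{theta} are those of Faltings \cite{Fa}, used on stable curves in \cite{BG}; their expansion is a higher rank form of the description of the theta divisor of a nodal curve by orientations of its graph, cf.\ \cite{Al}. That two coupled flows can simulate arbitrary linear systems was shown by Itai \cite{It}. Exponential lower bounds for generators were found for Gelfand--Tsetlin semigroups by Howard and McAllister \cite{HM}, and for semi-invariants of quivers by Derksen and Makam \cite{DM}.

\smallskip
Section \ref{known} only collects known facts, and a reader familiar with factorization can begin at \S\ref{flows}. In \S\ref{levels} we construct the curves and prove the bounds. We work over $\C$ and in genus $g\geq2$.

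\section{Conformal blocks on graph curves}\label{known}

\subsection{Weights}
Until \S\ref{groups} we take $G=SL_r$, with diagonal torus $T$. The character lattice of $T$ is $\Lambda=\Z^r/\Z(1,\dots,1)$. It is spanned by the classes $\eps_1,\dots,\eps_r$ of the basis vectors, with the relation $\sum_i\eps_i=0$. On $\Lambda_\R$ we use the norm
\[
\|\mu\|:=\max_{i,j}|\mu_i-\mu_j|.
\]
The \emph{level} of a dominant weight $\lambda$ is $\|\lambda\|=\lambda_1-\lambda_r$. The weights $\mu$ of the irreducible representation $V_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$, so they satisfy $\|\mu\|\leq\|\lambda\|$.

\subsection{The algebra of conformal blocks}
Let $\Bun(C)$ be the stack of $G$--bundles on a stable curve $C$. It carries the line bundle $\cD$ whose fibre at $\cE$ is $\det H^1(C,\cE)\otimes\det H^0(C,\cE)^*$. We set
\[
A_k(C):=H^0(\Bun(C),\cD^k),\qquad A(C):=\bigoplus_{k\geq0}A_k(C).
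\]
By \cite[Theorem 1.3]{BG}, $A_k(C)$ is the space of conformal blocks of level $k$. The algebras $A(C)$ are the fibres of a finitely generated sheaf of algebras on $\overline{\mathcal M}_g$, with locally free homogeneous components, and $\Proj A(C)$ has dimension $(r^2-1)(g-1)$; see \cite[Theorems 1.1 and 1.2]{BG}. Since $\Bun(C)$ is smooth and connected, $A(C)$ is an integrally closed domain.

\begin{lemma}\label{proj}
\begin{enumerate}
\item Assume that there is a surjection of graded algebras $A(C)\to\C[z^N]$, where $\deg z=1$. Then every homogeneous system of generators of $A(C)$ has an element of level $N$, and every geometric level is divisible by $N$.
\item A common multiple of the levels of a system of generators is geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
1) All elements of positive level $<N$ map to $0$, and some element of level $N$ does not. This gives the first claim. Let $\ell$ be geometric, with $X,L$ as in Definition \ref{geom}. Then $X=\Proj\bigoplus_mA_{m\ell}(C)$, and the surjection defines a point of $X$. For all large $m$ some section of $L^m$ does not vanish at this point. So $N$ divides $m\ell$ for all large $m$, hence it divides $\ell$.

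2) Let $\ell$ be such a multiple and $X=\Proj A(C)$. On the open set where a generator $s$ of level $k$ does not vanish, $\cO(\ell)$ is trivialized by $s^{\ell/k}$. So $\cO(\ell)$ is an ample line bundle, with powers $\cO(m\ell)$. As $A(C)$ is normal of dimension $\geq2$, we have $A_k(C)=H^0(X,\cO(k))$ for all $k$.
\end{proof}

\subsection{Factorization}
Let $\Gamma$ be a connected trivalent graph with vertices $\sV$ and edges $\sE$; multiple edges and loops are allowed. If its first Betti number, or \emph{genus}, is $g$, then $|\sV|=2g-2$ and $|\sE|=3g-3$. We orient each edge $e$, from $e^-$ to $e^+$.

The \emph{graph curve} $C_\Gamma$ is obtained by taking a projective line $\PP^1_v$ for each vertex $v$ and identifying, for each edge $e$, a point $p_e\in\PP^1_{e^-}$ with a point $q_e\in\PP^1_{e^+}$. These are the maximally degenerate stable curves of genus $g$.

A $G$--bundle on $C_\Gamma$ consists of a $G$--bundle on each $\PP^1_v$ and, for each $e$, an isomorphism from the fibre at $p_e$ to the fibre at $q_e$. The line bundle $\cD$ is the pull back of the product of the corresponding line bundles for the $\PP^1_v$. Thus one can decompose a section of $\cD^k$ by the Peter--Weyl theorem in the gluing isomorphisms.

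Denote by $R_k(\lambda_1,\lambda_2,\lambda_3)$ the space of conformal blocks of level $k$ on $\PP^1$ with three marked points. This is the space of sections, on $\Bun(\PP^1)$, of the tensor product of $\cD^k$ with the bundles associated to the $V_{\lambda_i}$ at the three points. It is zero unless all $\lambda_i$ have level $\leq k$. With the Cartan product, the direct sum $R$ of all these spaces is a multigraded algebra. It is finitely generated, by \cite[Theorem 1.1]{MY1}.

\begin{theorem}[\cite{TUY}, \cite{BG}, \cite{M1}]\label{fact}
The Peter--Weyl decomposition gives
\begin{equation}\label{dec}
A_k(C_\Gamma)=\bigoplus_{\lambda}\ \bigotimes_{v\in\sV}R_k(\lambda_v).
\end{equation}
Here $\lambda$ runs over the assignments $e\mapsto\lambda_e$ of dominant weights of level $\leq k$ to the edges, and $\lambda_v$ is the triple of weights on $\PP^1_v$ obtained by placing $\lambda_e$ at $p_e$ and its dual at $q_e$.

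The algebra $A(C_\Gamma)$ has a filtration, compatible with the grading by level, whose associated graded algebra is the subalgebra of $R^{\otimes\sV}$ formed by the right hand sides of \eqref{dec}.
\end{theorem}

For $\gamma\in G^{\sE}$ let $\cE_\gamma$ be the bundle which is trivial on each component and is glued by the matrices $\gamma_e$. The pull back of $\cD$ to $G^{\sE}$ is trivial, so every $s\in A_k(C_\Gamma)$ gives a regular function $s(\gamma)$, compatibly with products.

Explicitly, an element $s_v\in R_k(\lambda_v)$ gives at the trivial bundle an invariant tensor with three factors. If $s=\bigotimes_vs_v$, then $s(\gamma)$ is the contraction of these tensors along the edges, by means of the operators $\gamma_e$ on $V_{\lambda_e}$. We retain two consequences.

\begin{corollary}\label{fun}
For $s\in A_k(C_\Gamma)$, the function $s(\gamma)$ is invariant under $\gamma_e\mapsto a_{e^+}\gamma_e\,a_{e^-}^{-1}$, for all $a\in G^{\sV}$. As a function of a single $\gamma_e$ it is a sum of matrix coefficients of representations of level $\leq k$.
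\end{corollary}

\section{Flows and theta functions}\label{flows}

\subsection{Diagonal gluings}
The restriction of $s(\gamma)$ to $T^{\sE}$ is a Laurent polynomial
\[
s(t)=\sum_{\mu\in\Lambda^{\sE}}s_\mu t^\mu.
\]
We call the $\mu$ with $s_\mu\neq0$ the \emph{exponents} of $s$, and their convex hull its \emph{Newton polytope}.

\begin{definition}
A \emph{flow} on $\Gamma$ is a map $f:\sE\to\Lambda_\R$ such that
\[
\sum_{e^-=v}f(e)=\sum_{e^+=v}f(e)\qquad\text{for all }v\in\sV.
\]
It is \emph{integral} if it takes values in $\Lambda$. The \emph{denominator} of a rational flow $f$ is the least $N\geq1$ such that $Nf$ is integral. We denote by $P_r(\Gamma)$ the rational polytope of all flows with $\|f(e)\|\leq1$ for every $e$.
\end{definition}

The orientation plays no role: when we reverse an edge we change the sign of the flow on it.

\begin{lemma}\label{inside}
The exponents of an element of $A_k(C_\Gamma)$ are integral flows lying in $kP_r(\Gamma)$.
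\end{lemma}

\begin{proof}
We use Corollary \ref{fun}. Invariance under $T^{\sV}$ says that each exponent $\mu$ is a flow. Each $\mu(e)$ is a weight of a representation of level $\leq k$, so $\|\mu(e)\|\leq k$.
\end{proof}

\subsection{Theta functions}\label{theta}
We need a converse to Lemma \ref{inside}. Let $\cU$ be a vector bundle of rank $k$ on $C_\Gamma$ with $\chi(\cU)=0$. For every $G$--bundle $\cE$ we have $\chi(\cE\otimes\cU)=0$, so the determinant of the complex computing the cohomology of $\cE\otimes\cU$ defines a section $\theta_\cU$ of the line bundle
\[
\det H^1(\cE\otimes\cU)\otimes\det H^0(\cE\otimes\cU)^*.
\]
This line bundle is isomorphic to $\cD^k$. Indeed we may pass to the normalization, where $\cU$ is a sum of $k$ line bundles on each component. Normalizing at a node, or twisting by a point, changes the determinant of cohomology by a power of the determinant of a fibre of $\cE$, which is trivial. Thus $\theta_\cU\in A_k(C_\Gamma)$.

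\begin{proposition}\label{exist}
Let $k\geq1$ and let $\mu\in kP_r(\Gamma)$ be an integral flow. There is a bundle $\cU$ of rank $k$, with $\chi(\cU)=0$, such that $\mu$ lies in the Newton polytope of $\theta_\cU$.
\end{proposition}

\begin{proof}
Since $\|\mu(e)\|\leq k$, we can write
\[
\mu(e)=\sum_{c=1}^rn_{e,c}\,\eps_c,\qquad n_{e,c}\in\{0,1,\dots,k\}.
\]
The flow condition at $v$ says that the integer
\begin{equation}\label{hv}
h_v:=\sum_{e^-=v}n_{e,c}+\sum_{e^+=v}(k-n_{e,c})
\end{equation}
does not depend on $c$. Clearly $h_v\geq0$ and $\sum_vh_v=k|\sE|$.

For $j\in\Z/k$ let $d_{v,j}$ be the number of integers in $[1,h_v]$ congruent to $j$, and set
\[
\cU_v:=\bigoplus_{j\in\Z/k}\cO_{\PP^1_v}(d_{v,j}-1).
\]
Then $h^0(\cU_v)=h_v$ and $h^1(\cU_v)=0$. Trivialize each summand at the three special points, and glue the $\cU_v$ by matrices $u_e\in GL_k$, to be chosen. We obtain a bundle $\cU$ with $\chi(\cU)=\sum_vh_v-k|\sE|=0$.

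The cohomology of $\cE_\gamma\otimes\cU$ is computed by the square matrix
\[
\bigoplus_v\C^r\otimes H^0(\cU_v)\longrightarrow\bigoplus_e\C^r\otimes\C^k,\qquad
\sigma\longmapsto\big(\sigma(q_e)-(\gamma_e\otimes u_e)\sigma(p_e)\big)_e.
\]
Its determinant equals $\theta_\cU(\gamma)$ up to a unit of $\C[G^{\sE}]$, that is, up to a nonzero constant. For $\gamma_e=\operatorname{diag}(t_{e,1},\dots,t_{e,r})$ the matrix splits into $r$ blocks. So, up to a constant,
\begin{equation}\label{prod}
\theta_\cU(t)=\prod_{c=1}^rF\big((t_{e,c})_{e\in\sE}\big),
\end{equation}
where $F(x)$ is the determinant of
\[
\bigoplus_vH^0(\cU_v)\longrightarrow\bigoplus_e\C^k,\qquad
\sigma\longmapsto\big(\sigma(q_e)-x_eu_e\sigma(p_e)\big)_e.
\]

Fix $c$. We claim that the coefficient of $\prod_ex_e^{n_{e,c}}$ in $F$ is a nonzero polynomial in the entries of the $u_e$.

At each vertex cut $[1,h_v]$ into three consecutive intervals, whose lengths are the three terms of \eqref{hv}. Each has length at most $k$, so it maps injectively to $\Z/k$. We obtain in this way subsets $I_e,J_e\subset\Z/k$, attached to $p_e$ and $q_e$ respectively, with
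\[
|I_e|=n_{e,c},\qquad |J_e|=k-n_{e,c}.
\]
Each $j$ belongs to exactly $d_{v,j}$ of the three subsets at $v$.

Choose a permutation $\pi_e$ of $\Z/k$ which takes $I_e$ to the complement of $J_e$. Specialize $u_e$ to the monomial matrix of $\pi_e$ with independent entries $y_{e,i}$. The rows of the matrix defining $F$ become
\[
\sigma_{\pi_e(i)}(q_e)-x_ey_{e,i}\,\sigma_i(p_e),\qquad e\in\sE,\ i\in\Z/k.
\]
The monomial $\prod_e\prod_{i\in I_e}x_ey_{e,i}$ arises only by taking the second term in the rows with $i\in I_e$, and the first term in the others. Its coefficient is, up to sign, the determinant of the map which evaluates the sections of each summand $\cO(d_{v,j}-1)$ at $d_{v,j}$ distinct points. This map is invertible, and the claim follows.

Now choose invertible $u_e$ for which these $r$ coefficients are all nonzero. Distinct monomials in the $t_{e,c}$, for a fixed $c$, are distinct characters of $T^{\sE}$. So the $c$--th factor of \eqref{prod} has the exponent $(n_{e,c}\,\eps_c)_e$. The Newton polytope of a product of Laurent polynomials is the Minkowski sum of those of the factors, hence that of $\theta_\cU$ contains $\mu$.
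\end{proof}

\subsection{Extreme points}
We can now pass from the polytope to the algebra.

\begin{theorem}\label{quot}
Let $f$ be an extreme point of $P_r(\Gamma)$, with denominator $N$. The map
\[
s\longmapsto s_{kf}\,z^k,\qquad s\in A_k(C_\Gamma),
\]
where $s_{kf}=0$ if $kf$ is not integral, is a surjection of graded algebras $A(C_\Gamma)\to\C[z^N]$.
\end{theorem}

\begin{proof}
Let $\mu\in kP_r(\Gamma)$ and $\nu\in lP_r(\Gamma)$ satisfy $\mu+\nu=(k+l)f$. As $f$ is extreme, $\mu=kf$ and $\nu=lf$. By Lemma \ref{inside} the map is therefore multiplicative. Its image lies in $\C[z^N]$, since $kf$ is integral only when $N$ divides $k$.

Apply Proposition \ref{exist} with $k=N$ and $\mu=Nf$. The Newton polytope of $\theta_\cU$ is contained in $NP_r(\Gamma)$ and contains its extreme point $Nf$. So $Nf$ is an exponent of $\theta_\cU$, and $z^N$ is in the image.
\end{proof}

It will be enough to construct extreme points for $r=3$.

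\begin{lemma}\label{rank}
If $P_3(\Gamma)$ has an extreme point with denominator $N$, so does $P_r(\Gamma)$ for every $r\geq3$.
\end{lemma}

\begin{proof}
Let $f=(f_1,f_2,f_3)$ be such a point and set $\tilde f=(f_1,f_2,f_3,\dots,f_3)$. This lies in $P_r(\Gamma)$ and has the same denominator. For each $c\geq3$, the projection to the coordinates $1,2,c$ maps $P_r(\Gamma)$ to $P_3(\Gamma)$ and $\tilde f$ to $f$. So, if $\tilde f$ is the midpoint of two points of $P_r(\Gamma)$, all these projections take both points to $f$. The projections determine a flow, hence both points equal $\tilde f$.
\end{proof}

\section{Levels of generators}\label{levels}

\subsection{Rigid flows}
In this subsection and the next $r=3$. The unit ball of $\Lambda_\R$ is the hexagon with corners $\pm\eps_1,\pm\eps_2,\pm\eps_3$.

\begin{definition}
A flow $\varphi$ on a connected trivalent graph $\Delta$ is \emph{rigid} if:
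\begin{enumerate}
\item each $\varphi(e)$ is an integer multiple, possibly zero, of one of $\eps_1,\eps_2,\eps_3$;
\item every flow $\psi$ with $\psi(e)\in\R\varphi(e)$ for all $e$ is a real multiple of $\varphi$.
\end{enumerate}
\end{definition}

To \emph{insert a double edge} in an edge means to place two new vertices on it and to join them by one more edge. The graph remains trivalent and its genus increases by $1$.

\begin{lemma}\label{digon}
Let $\varphi$ be a rigid flow on $\Delta$. Assume that $\max_e\|\varphi(e)\|=N$ and that $\|\varphi(e)\|=1$ for some $e$. Let $\Gamma$ be obtained by inserting one or more double edges, in series, in every edge of $\Delta$. Then $P_3(\Gamma)$ has an extreme point with denominator $N$.
\end{lemma}

\begin{proof}
Orient each edge $e$ of $\Delta$ so that $\varphi(e)=Nx\,\eps_j$ with $0\leq x\leq1$, and orient the edges of $\Gamma$ coming from $e$ in the same direction. Write $\{1,2,3\}=\{i,j,l\}$. On the simple edges coming from $e$ set $f=x\eps_j$. On the two halves of each double edge set
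\[
f=\eps_i+x\eps_j\qquad\text{and}\qquad f=-\eps_i
\]
respectively. Then $f\in P_3(\Gamma)$. The flow $Nf$ is integral and $f$ takes a value $\eps_j/N$, so its denominator is $N$.

Let $\psi$ be a flow such that $f\pm\psi\in P_3(\Gamma)$; we must show that $\psi=0$. The point $-\eps_i$ is a corner of the hexagon, so $\psi$ vanishes on the second half of each double edge. By the flow condition, $\psi$ takes a single value $\bar\psi(e)$ on all the other edges coming from $e$, and $\bar\psi$ is a flow on $\Delta$.

The point $\eps_i+x\eps_j$ lies on the side $\mu_i-\mu_l=1$, which is parallel to $\eps_j$, and it is a corner when $x=0$ or $x=1$. So $\bar\psi(e)\in\R\eps_j$, and $\bar\psi(e)=0$ if $x\in\{0,1\}$. In particular $\bar\psi(e)\in\R\varphi(e)$ for all $e$, and by rigidity $\bar\psi$ is a multiple of $\varphi$. It vanishes on an edge where $\|\varphi(e)\|=N$, hence it is zero.
\end{proof}

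\subsection{A network for binary expansions}
A \emph{cable} is a triple $I=(I_1,I_2,I_3)$ of oriented edges. It \emph{carries} the integer $x$ if the flow on $I_j$ is $x\eps_j$ for $j=1,2,3$. We shall connect by cables pieces of three kinds.

A \emph{source} is a vertex from which a cable leaves, and a \emph{sink} is a vertex which a cable enters. Since $\eps_1+\eps_2+\eps_3=0$, the flow condition holds at these vertices.

An \emph{adder} has two incoming cables $I,J$, an outgoing cable $K$, and three vertices. The edges $I_j,J_j$ enter the $j$--th vertex and $K_j$ leaves it. If $I,J$ carry $x,y$, then $K$ carries $x+y$.

A \emph{copier} has an incoming cable $I$, two outgoing cables $J,K$, and three vertices $v_0,v_1,v_2$. Two edges pass through it untouched: $J_2=I_2$ and $J_3=I_3$. The other edges are listed in the table, together with two ways of continuing the flow when $I$ carries $x$.
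\[
\begin{array}{c|c|c|c|c}
\text{edge}&\text{leaves}&\text{enters}&\text{on}&\text{off}\\ \hline
I_1&&v_0&x\eps_1&x\eps_1\\
\text{internal}&v_0&v_1&-x\eps_2&x\eps_1\\
\text{internal}&v_0&v_2&-x\eps_3&0\\
J_1&v_1&&x\eps_1&x\eps_1\\
K_3&v_1&&x\eps_3&0\\
K_1&v_2&&x\eps_1&0\\
K_2&v_2&&x\eps_2&0
\end{array}
\]
In both cases the flow condition holds and $J$ carries $x$. The cable $K$ carries $x$ if the copier is \emph{on} and $0$ if it is \emph{off}.

\begin{proposition}\label{net}
For every $n\geq1$ there is a connected trivalent graph $\Delta_n$, with $12n-6$ vertices and no bridge, with the following property. For each $N$ with $1\leq N<2^n$ it has a rigid flow $\varphi$ such that $\max_e\|\varphi(e)\|=N$ and $\|\varphi(e)\|=1$ for some $e$.
\end{proposition}

\begin{proof}
Start from a source and pass its cable through $n$ copiers in succession, each time continuing with the cable $J$. After the last one send this cable to a sink. Call $K^1,\dots,K^n$ the other outgoing cables of these copiers.

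Set $X^1:=K^1$. For $i=2,\dots,n$ send $X^{i-1}$ to a new copier, join the two outgoing cables by an adder, and join the result with $K^i$ by a second adder. Call $X^i$ the cable so obtained. Finally send $X^n$ to a sink.

This defines a connected trivalent graph $\Delta_n$ without oriented cycles. It has one source, two sinks, $2n-1$ copiers and $2n-2$ adders, hence $12n-6$ vertices.

Write $N=\sum_{i=1}^nb_i2^{n-i}$ with $b_i\in\{0,1\}$. Let the cable of the source carry $1$. Set the $i$--th of the first $n$ copiers on if $b_i=1$ and off if $b_i=0$, and set all the other copiers on. This defines a flow $\varphi$ in which $K^i$ carries $b_i$ and $X^i$ carries $x_i$, where
\[
x_1=b_1,\qquad x_i=2x_{i-1}+b_i,\qquad x_n=N.
\]
Every value of $\varphi$ is of the form $a\eps_j$ with $|a|\leq N$, and both $a=1$ and $a=N$ occur.

To prove rigidity, let $\psi$ be a flow with $\psi(e)\in\R\varphi(e)$ for all $e$. The only linear relation among the $\eps_j$ is $\sum_j\eps_j=0$. So, after subtracting a multiple of $\varphi$, we may assume that $\psi$ vanishes on the three edges of the source.

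At any other vertex, if $\psi$ vanishes on the incoming edges then it vanishes on the outgoing ones. This is clear at a sink and at a vertex of an adder. At a vertex of a copier it holds because the two spaces $\R\varphi(e)$, for the two outgoing edges, have zero intersection. Since there are no oriented cycles, $\psi=0$ by induction.

Finally, for $N=2^n-1$ the flow $\varphi$ is nonzero on every edge, so no edge is a bridge.
\end{proof}

\subsection{The main theorem}
We now put the pieces together.

\begin{theorem}\label{main}
Let $n\geq1$ and $g\geq24n-11$. There is a graph curve $C$ of genus $g$, without separating nodes, such that for every $r\geq3$ and every $N$ with $1\leq N<2^n$ the algebra $A(C)$ of $SL_r$ conformal blocks has the graded quotient $\C[z^N]$. Consequently:
\begin{enumerate}
\item every homogeneous system of generators of $A(C)$ has elements in each of the levels $1,2,\dots,2^n-1$;
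\item every geometric level for $C$ is divisible by $\lcm(1,2,\dots,2^n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The graph $\Delta_n$ has $18n-9$ edges and genus $6n-2$. Inserting one double edge in each of its edges gives genus $24n-11$, and inserting more gives any larger genus. Let $\Gamma$ be such a graph of genus $g$, and $C=C_\Gamma$. Like $\Delta_n$, the graph $\Gamma$ has no bridge.

By Proposition \ref{net} and Lemmas \ref{digon} and \ref{rank}, the polytope $P_r(\Gamma)$ has an extreme point with denominator $N$ for each $N<2^n$. The result follows from Theorem \ref{quot} and Lemma \ref{proj}.
\end{proof}

\begin{remark}
In \cite[Theorem 1.4(1)]{BG} the level $\ell=1$ is stated to be geometric when $C$ has only nonseparating nodes. The curves of Theorem \ref{main} have only nonseparating nodes. So that statement, read as an isomorphism of graded algebras, does not hold for all reducible curves of this kind. Our construction says nothing about irreducible curves, and we use no part of that theorem.
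\end{remark}

\subsection{An upper bound}
On graph curves the exponential growth cannot be exceeded.

\begin{proposition}\label{upper}
For each $r$ there is a constant $c=c(r)$ such that $\beta(C)\leq c^g$ for every graph curve $C$ of genus $g$. The same bound holds for a general curve in each stratum of $\overline{\mathcal M}_g$, where curves are stratified by their topological type.
\end{proposition}

\begin{proof}
By Theorem \ref{fact} it is enough to bound the generators of the associated graded algebra $B\subset R^{\otimes\sV}$. Let $y_1,\dots,y_m$ be multihomogeneous generators of $R$, of levels at most $b$. The numbers $m$ and $b$ depend only on $r$.

The algebra $B$ is spanned by the monomials $\prod_{v,i}y_{v,i}^{w_{v,i}}$ in which, for every edge, the levels at its two ends are equal and the weights are dual. This is a linear system $Mw=0$ with $r|\sE|$ equations and $d=m|\sV|$ unknowns. Write the weights in the basis of fundamental weights. Then the absolute values of the entries in any column of $M$ add up to at most $3rb$. So all the minors of $M$ are at most $H:=(3rb)^{r|\sE|}$ in absolute value.

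By Cramer's rule, each extreme ray of the cone $\{w\geq0,\ Mw=0\}$ contains a nonzero integral vector with entries at most $H$. By Carath\'eodory's theorem, the semigroup of integral points of the cone is generated by these vectors together with the integral points which are combinations of at most $d$ of them with coefficients in $[0,1)$. All these generators have entries at most $dH$. The corresponding monomials generate $B$, and their levels are at most
\[
mb\,dH=m^2b\,(2g-2)\,(3rb)^{r(3g-3)}\leq c^g
\]
for a suitable $c$.

Since the $A(C)$ are the fibres of a finitely generated sheaf of algebras, the condition $\beta(C)\leq c^g$ is open in $\overline{\mathcal M}_g$. Each stratum is irreducible and has a graph curve in its closure, which gives the last claim.
\end{proof}

\begin{corollary}\label{growth}
Fix $r\geq3$, and let $\beta_g$ and $\ell_g$ be the largest values of $\beta(C)$ and $\ell(C)$ on graph curves of genus $g$. There are constants $c_1,c_2>0$ such that, for all large $g$,
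\[
c_1g\leq\log\beta_g\leq c_2g,\qquad c_1g\leq\log\log\ell_g\leq c_2g.
\]
\end{corollary}

\begin{proof}
Recall the classical estimates $2^{m-1}\leq\lcm(1,\dots,m)\leq4^m$. The lower bounds follow from Theorem \ref{main} with $n=\lfloor(g+11)/24\rfloor$. The upper bounds follow from Proposition \ref{upper}, since $\ell(C)\leq\lcm(1,\dots,\beta(C))$ by Lemma \ref{proj}.
\end{proof}

The hypothesis $r\geq3$ is necessary: as recalled in the Foreword, for $r=2$ one has $\beta_g\leq g+1$ and $\ell_g\leq2$.

\subsection{Other groups}\label{groups}
Let now $G$ be any simple, simply connected group, with maximal torus $T$. Normalize the inner product so that $(\alpha,\alpha)=2$ for the long roots. Let $A^G(C)$ be the algebra of conformal blocks of $G$. The decomposition \eqref{dec} and its description by gluing remain valid, with $\cD$ replaced by the line bundle of level one; see \cite{TUY}, \cite{LS}, \cite{BG}.

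For a real weight $\mu$ set $\|\mu\|:=\max|(\mu,\alpha)|$, where $\alpha$ runs over the long roots. With this norm we define as before a polytope of flows $P_G(\Gamma)$, and Lemma \ref{inside} holds with the same proof.

In place of the functions $\theta_\cU$ we use the following standard fact on parabolic bundles; see \cite[\S9]{Te} and \cite{TW}. Given rational markings in the open alcove, if a parabolic $G$--bundle on $\PP^1$ is semistable, then some positive power of the line bundle attached to the markings has a section, on the whole stack of quasi-parabolic bundles, which does not vanish at it. By \cite{LS} such sections are conformal blocks.

\begin{lemma}\label{dense}
If $\Gamma$ has no bridge, the points $\mu/k$, where $\mu$ is an exponent of an element of $A^G_k(C_\Gamma)$ and $k\geq1$, are dense in $P_G(\Gamma)$.
\end{lemma}

\begin{proof}
As there is no bridge, none of the linear forms $f\mapsto(f(e),\alpha)$ vanishes on all flows. So the rational flows $f$ for which every $f(e)$ is regular and of norm $<1$ are dense in $P_G(\Gamma)$. Take such an $f$, and let $\lambda_e$ be the dominant conjugate of $kf(e)$, for a sufficiently divisible $k$.

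Fix a vertex $v$. Let $\mu_1,\mu_2,\mu_3$ be the values $f(e)$ on the edges leaving $v$ and $-f(e)$ on those entering it, so that $\mu_1+\mu_2+\mu_3=0$. The weights $k\mu_i$ are extremal weights of the three representations at $v$. Thus the component of weight $(k\mu_1,k\mu_2,k\mu_3)$ of an element of $R_k(\lambda_v)$ is its value at the trivial bundle, equipped with three flags fixed by $T$.

This parabolic bundle is induced from a parabolic $T$--bundle, whose parabolic degree is zero because $\sum_i\mu_i=0$. It is therefore semistable. So, replacing $k$ by a multiple which works at all the vertices, we find $s_v\in R_k(\lambda_v)$ for which this component is nonzero.

Extremal weight spaces have dimension one. Hence the coefficient of $t^{kf}$ in $\bigotimes_vs_v$ is the product of these components, and $kf$ is an exponent.
\end{proof}

\begin{theorem}\label{other}
Let $G$ be simple and simply connected, and not isomorphic to $Sp_{2m}$ for any $m\geq1$. Let $n$ and $C$ be as in Theorem \ref{main}. For each $N$ with $1\leq N<2^n$, every finite homogeneous system of generators of $A^G(C)$ has an element of positive level divisible by $N$. In particular $A^G(C)$ is not generated in levels smaller than $2^n-1$.
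\end{theorem}

\begin{proof}
By the hypothesis, the long roots of $G$ contain a system of type $A_2$. Identify the plane which it spans with the weight plane of $SL_3$, and let $\pi$ be the orthogonal projection to this plane. Then $\pi$ takes weights of $G$ to weights of $SL_3$, and it does not increase the norm $\|\cdot\|$.

For every long root $\alpha$ of $G$ we have $(\eps_i,\alpha)\in\frac13\Z$, since $3\eps_i$ is a sum of long roots. We also have $|(\eps_i,\alpha)|\leq\sqrt{4/3}<4/3$ by the Cauchy--Schwarz inequality. Thus $|(\eps_i,\alpha)|\leq1$, and the hexagon lies in the unit ball for $G$. It follows that
\[
\pi(P_G(\Gamma))=P_3(\Gamma).
\]

Let $f$ be an extreme point of $P_3(\Gamma)$ with denominator $N$, and $\xi$ a linear form whose maximum on $P_3(\Gamma)$ is attained only at $f$. Suppose that we have finitely many homogeneous generators, of positive levels not divisible by $N$. If $\mu$ is an exponent of one of them, of level $k$, then $\pi(\mu)$ is integral and so differs from $kf$. Hence there is $\delta>0$ such that
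\[
\xi(\pi(\mu))\leq k\,(\xi(f)-\delta)
\]
for all exponents of all the generators. This inequality passes to sums and products, so it holds for the exponents of every element of $A^G_k(C)$, for every $k$. This contradicts Lemma \ref{dense}.

The last statement follows by taking $N=2^n-1$, since each $A^G_k(C)$ is finite dimensional.
\end{proof}

\begin{thebibliography}{BBKM}

\bibitem[Ab]{Abe} T. Abe, \emph{Projective normality of the moduli space of rank two vector bundles on a generic curve}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Al]{Al} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem[BL]{BL} A. Beauville, Y. Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994).

\bibitem[BG]{BG} P. Belkale, A. Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle}, Trans. Amer. Math. Soc. 371 (2019). Theorem numbers refer to arXiv:1606.08726.

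\bibitem[BGK]{BGK} P. Belkale, A. Gibney, A. Kazanova, \emph{Scaling of conformal blocks and generalized theta functions over $\overline{\mathcal M}_{g,n}$}, Math. Z. 284 (2016); arXiv:1412.7204.

\bibitem[BBKM]{BBKM} W. Buczy\'nska, J. Buczy\'nski, K. Kubjas, M. Micha{\l}ek, \emph{On the graph labellings arising from phylogenetics}, Cent. Eur. J. Math. 11 (2013).

\bibitem[DM]{DM} H. Derksen, V. Makam, \emph{Degree bounds for semi-invariant rings of quivers}, J. Pure Appl. Algebra 222 (2018).

\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[HM]{HM} B. Howard, T. McAllister, \emph{Degree bounds for type-A weight rings and Gelfand--Tsetlin semigroups}, J. Algebraic Combin. 34 (2011).

\bibitem[It]{It} A. Itai, \emph{Two-commodity flow}, J. Assoc. Comput. Mach. 25 (1978).

\bibitem[LS]{LS} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

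\bibitem[M1]{M1} C. Manon, \emph{The algebra of conformal blocks}, J. Eur. Math. Soc. 20 (2018).

\bibitem[M2]{M2} C. Manon, \emph{The algebra of $SL_3(\C)$ conformal blocks}, Transform. Groups 18 (2013); arXiv:1206.2535.

\bibitem[MY1]{MY1} H.-B. Moon, S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry}, Int. Math. Res. Not. (2021); arXiv:1709.00519.

\bibitem[MY2]{MY2} H.-B. Moon, S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus}, Proc. Lond. Math. Soc. 120 (2020); arXiv:1810.13136.

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[TW]{TW} C. Teleman, C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

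\bibitem[ZZ]{ZZ} Y. Zhang, M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks}, arXiv:2603.17517.

\end{thebibliography}

\end{document}
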